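# Efimov states and the critical velocity of a strongly correlated two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the fermionic side of the BEC-BCS crossover, the critical velocity $v_c$ of a two-dimensional (2D) Fermi gas is commonly identified with the pair-breaking velocity $v_{\rm pb}$. Here we show that it is strictly smaller. The two fragments of a broken pair interact through their backflow, with an inverse-square potential fixed by Galilean invariance. In 2D, any nonzero backflow produces an infinite Efimov series of states below the pair-breaking threshold, whatever the interaction at short distances. We derive the scaling exponent at arbitrary coupling, together with the log-periodic response to a moving lattice. In the BCS limit we obtain $v_c/v_{\rm pb}=1-\mathcal C(\Delta/E_F)^2$, with a universal constant $0.052<\mathcal C<0.26$. This term is absent from the random-phase approximation.

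---

Landau's criterion ties the stability of a superflow to the excitation with the smallest ratio of energy to momentum [1]. A paired Fermi gas offers two obvious candidates, a phonon and a broken pair. They give the standard expression $v_c=\min(c,v_{\rm pb})$, where $c$ is the speed of sound [2]. This expression treats the fragments of a pair as independent, which is least safe in low dimensions, where weak forces can bind.

Sobirey *et al.* measured the critical velocity of a homogeneous 2D Fermi gas with a moving optical lattice [3]. They found a maximum in the crossover and assigned the onset of heating on its fermionic side to pair breaking near $2k_F$. The spectrum has also been studied by Bragg spectroscopy [4], quantum Monte Carlo methods [5,6], the random-phase approximation (RPA) [6,7] and Gaussian fluctuation theory [8]. The RPA omits the exchange of collective modes between the fragments, while simulations of finite systems do not resolve the threshold.

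In this work, we determine the structure of the pair-breaking threshold without expanding in the interaction strength, and show that it always lies above the critical velocity. We then derive the heating rate near this threshold and calculate the shift of $v_c$ in the BCS limit. Finally, we follow the effect toward the maximum of $v_c$. All results are analytical. They are derived within the low-energy effective theory of a superfluid, whose existence we assume.

Several ingredients are known. Rotons in bulk helium carry a dipolar backflow [9], interact through it [10] and can form bound pairs [11]. A quasiparticle in a superconductor depresses the gap around itself [12]. An arbitrarily weak electric dipole binds a charge in 2D [13], with an Efimov spectrum [14,15]. By contrast, impurities at rest in a superfluid have no long-range one-phonon force [16]. To our knowledge, the Efimov series of a broken pair, its exponent and its consequences for $v_c$ are new.

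We consider a balanced, homogeneous, Galilean-invariant superfluid at zero temperature, whose only gapless mode is the phonon. We set $\hbar=1$. The total density is $n=k_F^2/2\pi$, the chemical potential is $\mu$, and $\eta=\ln(k_Fa_{\rm 2D})$. Let $\epsilon(k,\mu)$ be the exact energy of a fermionic quasiparticle, with minimum $\Delta$, and define

$$v_{\rm pb}=\min_k\frac{\epsilon(k)}{k}=\frac{\epsilon(k_*)}{k_*}=\epsilon'(k_*).\tag{1}$$

We work on the fermionic side, where $\beta\equiv v_{\rm pb}/c<1$. The quasiparticle at $k_*$ then cannot emit phonons. We take it to be a sharp excitation, with $k_*$ unique and $\epsilon''(k_*)>0$.

A lattice probes a finite range of momenta. We therefore define $v_c$ as the infimum of energy over momentum among states with momentum $0<Q\le3k_*$. This window contains the pair-breaking point $Q=2k_*$ and excludes large vortex pairs, whose velocity tends to zero [17].

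At the pair-breaking point, both fragments have momentum $k_*\hat x$. They travel together, so even a weak long-range force between them matters. Each is surrounded by a flow field with the dipole strength

$$D=k_*+mv_{\rm pb}\frac{\partial\epsilon}{\partial\mu}=k_*\left(1+\beta^2\frac{d\ln v_{\rm pb}}{d\ln n}\right),\tag{2}$$

where the derivatives are taken at fixed scattering parameters [18]. Our last assumption is $D\neq0$. It can fail only if $v_{\rm pb}$ falls faster than $1/n$. In the BCS limit [19], and at every coupling in mean-field theory [20], $v_{\rm pb}$ is independent of $n$, so that $D=k_*$.

At large separation $\mathbf r=(x,y)$, the relative motion of the fragments obeys [18]

$$h=\alpha_xp_x^2+\alpha_yp_y^2+\frac{D^2}{mk_F^2\gamma}\,\frac{x^2-\gamma^2y^2}{(x^2+\gamma^2y^2)^2}.\tag{3}$$

Here $\alpha_x=\epsilon''(k_*)$, $\alpha_y=v_{\rm pb}/k_*$ and $\gamma=\sqrt{1-\beta^2}$, and energies are measured from $2\epsilon(k_*)$. Corrections are smaller by one power of $1/r$, up to logarithms. The fragments attract when they move side by side and repel when one follows the other.

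In the coordinates $(x/\sqrt{\alpha_x},\,y/\sqrt{\alpha_y})=R(\cos\phi,\sin\phi)$, Eq. (3) becomes $h=-\nabla^2+W(\phi)/R^2$, with

$$W=g\,\frac{\cos^2\phi-\kappa^2\sin^2\phi}{(\cos^2\phi+\kappa^2\sin^2\phi)^2},\qquad g=\frac{D^2}{mk_F^2\gamma\alpha_x},\qquad\kappa=\gamma\sqrt{\frac{\alpha_y}{\alpha_x}}.\tag{4}$$

The function $W$ has zero angular average. The lowest eigenvalue of $-\partial_\phi^2+W$ is therefore negative for every $g>0$, and we call it $-s^2$. In 2D, the radial potential $-s^2/R^2$ binds however small $s$ is. The proof uses only states in which the fragments are far apart, so no short-range repulsion can prevent the binding [18].

Hence there are spin-singlet states with momentum $2k_*$ and energy below $2k_*v_{\rm pb}$. This gives our central result,

$$v_c<v_{\rm pb}=\min(c,v_{\rm pb}).\tag{5}$$

For $g<6.5$, exactly one singlet angular channel is attractive. Its binding energies follow Efimov's law,

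$$B_j\simeq B_*\,e^{-2\pi j/s},\qquad j\to\infty.\tag{6}$$

The exponent $s$ depends only on $\epsilon(k,\mu)$ and the equation of state, whereas $B_*$ depends on short-distance physics. Excited levels can decay to deeper ones by emitting phonons. This broadens them but does not affect Eq. (5). In three dimensions the backflow potential falls as $r^{-3}$ and does not force any binding.

We next ask how these states appear in an experiment like that of Ref. [3]. A weak lattice with wavevector $2k_*$ and velocity $v$ heats the gas at a rate proportional to $v\,S(2k_*,2k_*v)$, where $S$ is the dynamic structure factor. For $g<6.5$, small $E=2k_*(v-v_{\rm pb})$ and negligible decay, we find [18]

$$S=Z\times\begin{cases}\dfrac{\sinh\pi s}{\cosh\pi s-\cos[s\ln(E/B_*)]},&E>0,\\[3mm]\dfrac{2\pi}{s}\displaystyle\sum_jB_j\,\delta(E+B_j),&E<0.\end{cases}\tag{7}$$

The constant $Z$ measures the coupling of the lattice to this channel, which no symmetry forbids. Both lines average to $Z$ over one period of $\ln|E|$, and the two averages remain equal when decay is included. Averaged in this way, the heating rate has no step at $v_{\rm pb}$.

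The size of the shift in Eq. (5) is set by the deepest state, which we can calculate for $\eta\gg1$. At distances of order the coherence length, each fragment is attracted to the depression of the gap caused by the other. The strength of this attraction is $\pi/m$, which exceeds the direct interaction kept in the RPA by a factor of order $\eta$. Solving the scaling problem gives

$$\frac{v_c}{v_{\rm pb}}=1-\mathcal C\left(\frac{\Delta}{E_F}\right)^2\left[1+O(1/\eta)\right],\qquad0.052<\mathcal C<0.26.\tag{8}$$

The number $\mathcal C$ is defined by a parameter-free integral equation, and both bounds are proved in [18]. Since $v_{\rm pb}$ is the exact pair-breaking velocity, Eq. (8) is not a renormalization of the gap.

Finally, we turn to the interaction dependence of the exponent. Its limiting forms are [18]

$$s\simeq\frac12\sqrt{\frac{\Delta}{E_F}}\quad(\eta\to\infty),\qquad s\simeq\frac{|D|}{k_F\sqrt{m\alpha_y}}\,(1-\beta^2)^{-3/4}\quad(\beta\to1).\tag{9}$$

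The series is extremely sparse in the BCS limit. It becomes dense as $v_{\rm pb}$ approaches $c$, which is where the standard expression for $v_c$ peaks. The distance beyond which Eq. (3) applies also grows in this limit. Table I illustrates the trend.

| $E_B/E_F$ | $v_{\rm pb}/c$ | $g$ | Bounds on $s$ | $e^{2\pi/s}$ |
|---|---|---|---|---|
| 1/2 | 0.71 | 0.79 | 0.87 to 1.25 | $<1400$ |
| 2/3 | 0.82 | 1.15 | 1.38 to 2.00 | $<100$ |
| 4/5 | 0.89 | 1.67 | 2.22 to 3.50 | $<17$ |
| 9/10 | 0.95 | 2.55 | 4.01 to 7.25 | $<5$ |

**Table I. Scaling factor in the crossover.** The bounds (S6) are evaluated with the mean-field dispersion and equation of state, so the entries are illustrative. $E_B$ is the dimer binding energy in vacuum. For three identical resonant bosons, the energy ratio is 515 [21].

These results identify a qualitative effect of dimensionality on a fermionic superfluid. Even if 2D and 3D gases have the same gap [4], only in 2D must bound states lie below the pair-breaking threshold. We have not determined $B_*$, the decay widths or the size of the shift at strong coupling, and we do not claim that existing data resolve the levels. Temperature and box size will limit any observation to the first few. The most promising regime lies just on the fermionic side of the maximum of $v_c$, where the onset of lattice heating could be compared with an independent measurement of $\epsilon(k)$.

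# Supplementary materials

### Backflow Interaction

In this section $v=v_{\rm pb}$. Let the chemical potential and the superfluid velocity $\mathbf u$ vary slowly in space. Galilean invariance gives a quasiparticle the energy $\epsilon(k,\mu+\delta\mu)+\mathbf k\cdot\mathbf u$ at any interaction strength [22].

In a system of unit area, a phonon with wavevector $\mathbf q$ has the amplitudes $\mathbf u=\hat{\mathbf q}\sqrt{cq/2mn}$ and $\delta\mu=mc\sqrt{cq/2mn}$. Its coupling to a quasiparticle of either spin at $k_*\hat x$ is therefore

$$\lambda_{\mathbf q}=\sqrt{\frac{cq}{2mn}}\,(M+k_*z),\qquad M=mc\frac{\partial\epsilon}{\partial\mu},\quad z=\frac{q_x}{q}.\tag{S1}$$

The total momentum is conserved, so we may work with $H-vP_x$. The quasiparticles are then at rest, and the phonon energy is $\omega_{\mathbf q}=cq(1-\beta z)>0$. We displace each phonon mode by $-\sum_i\lambda_{\mathbf q}e^{-i\mathbf q\cdot\mathbf r_i}/\omega_{\mathbf q}$. This is infrared finite, because $\lambda_{\mathbf q}^2/\omega_{\mathbf q}^2\sim1/q$ is integrable in 2D. The displacement removes the linear coupling and leaves the pair potential

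$$V(\mathbf q)=-\frac{\lambda_{\mathbf q}^2}{\omega_{\mathbf q}}-\frac{\lambda_{-\mathbf q}^2}{\omega_{-\mathbf q}}=-\frac{M^2}{mn}-\frac{D^2}{mn}\,\frac{q_x^2}{\gamma^2q_x^2+q_y^2},\tag{S2}$$

with $D=k_*+\beta M$. Since $k_*$ minimizes $\epsilon/k$, we have $\partial\epsilon/\partial\mu=k_*\,dv_{\rm pb}/d\mu$. Together with $d\mu=mc^2\,d\ln n$, this gives Eq. (2). As a check, a free atom with $\epsilon=k^2/2m-\mu$ and velocity $k/m$ has $D=0$.

The first term in Eq. (S2) is a contact interaction. For the second, the inverse Fourier transform of $(\gamma^2q_x^2+q_y^2)^{-1}$ is $-(4\pi\gamma)^{-1}\ln(x^2+\gamma^2y^2)$, up to a constant. Applying $-\partial_x^2$ and using $2\pi n=k_F^2$ gives the potential in Eq. (3). The kinetic term follows from

$$\epsilon(|k_*\hat x+\mathbf p|)+\epsilon(|k_*\hat x-\mathbf p|)-2\epsilon(k_*)=\alpha_xp_x^2+\alpha_yp_y^2+O(p^4).$$

The corrections are ordered by the gradient expansion, in which every phonon field carries a derivative [23]. For $p\sim q\sim1/r$ they scale as follows.

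- Recoil and retardation change $\omega_{\mathbf q}\ge(c-v)q$ by $O(q^2)$, which is a relative correction $O(q)$.
- The momentum dependence of the vertex also gives a relative correction $O(q)$.
- An additional soft phonon in a two-particle-irreducible diagram costs a factor $\int d^2q\,\lambda^2/\omega^2=O(q)$. Nonlinear vertices carry further gradients. No collinear singularity occurs, since $v<c$.
- Hard fluctuations renormalize $\epsilon$ and the equation of state, which are already exact, and generate contact and higher-gradient terms.

Reducible diagrams are summed by the Schrödinger equation. Equation (3) thus contains the complete $r^{-2}$ interaction.

### Angular Eigenvalue

Singlet wave functions are $\pi$-periodic in $\phi$. With $\Lambda=\cos^2\phi+\kappa^2\sin^2\phi$, direct differentiation shows that

$$W=A',\qquad A=\frac{g\sin\phi\cos\phi}{\Lambda},\qquad\max|A|=\frac{g}{2\kappa}.\tag{S3}$$

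Let $\chi_1=\exp\int_0^\phi A$, which is periodic. For $\chi=\chi_1f$, integration by parts gives

$$\int(\chi'^2+W\chi^2)\,d\phi=\int\chi_1^2\,(f'^2-A^2f^2)\,d\phi.\tag{S4}$$

Choosing $f=1$ proves $s>0$. Dropping $f'^2$ proves $s\le g/2\kappa$.

For an explicit lower bound, take $\chi=\Lambda^{-1/2}$ and substitute $\tan\theta=\kappa\tan\phi$. Then $\chi^2d\phi=d\theta/\kappa$ and

$$W=g\cos2\theta\left(\cos^2\theta+\frac{\sin^2\theta}{\kappa^2}\right),\qquad\frac{\chi'}{\chi}=\frac{1-\kappa^2}{\kappa}\sin\theta\cos\theta.\tag{S5}$$

Averaging over $\theta$ yields

$$\frac{(1-\kappa^2)(2g-1+\kappa^2)}{8\kappa^2}\le s^2\le\frac{g^2}{4\kappa^2}.\tag{S6}$$

**Number of channels.** Put $u=\pi/2-\phi\in[0,\pi/2]$. Singlet functions that are even under $y\to-y$ obey Neumann conditions at both ends, and odd ones obey Dirichlet conditions. By the min-max principle, all their eigenvalues except the lowest are bounded below by the ground state with a Dirichlet condition at $u=0$ and a Neumann condition at $u=\pi/2$.

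The free Green function of this mixed problem has diagonal $u$. The problem is therefore strictly positive if $\int uW_-\,du<1$, where $W_-=\max(-W,0)$. Now $W<0$ exactly when $\tau=\tan u<\kappa$, and $u\le\tau$. Hence

$$\int uW_-\,du\le\int_0^\kappa\tau\,\frac{d}{d\tau}\!\left(\frac{g\tau}{\tau^2+\kappa^2}\right)d\tau=\frac g2(1-\ln2).$$

This is less than one for $g<6.5$.

**BCS limit.** The angular mean of $A^2$ is $s_0^2=g^2/[2\kappa(1+\kappa)^2]$. The ratio of the extreme values of $\chi_1^2$ is $\rho=\kappa^{-2g/(1-\kappa^2)}$. On a circle of length $\pi$, the Green function of $-\partial_\phi^2+s^2$ gives

$$\int(f'^2+s^2f^2)\,d\phi\ge2s\tanh(\pi s/2)\,\max f^2.$$

Applying Eq. (S4) first to $f=1$ and then to the ground state, we obtain

$$s^2\ge s_0^2/\rho,\qquad\frac{2s}{\pi}\tanh\frac{\pi s}{2}\le\rho s_0^2.\tag{S7}$$

For $\eta\to\infty$ we have $D\simeq k_F$, $\gamma\simeq1$, $\alpha_x\simeq v_F^2/\Delta$ and $\alpha_y\simeq\Delta/k_F^2$. Thus $g\simeq\kappa\simeq\Delta/2E_F$ and $\rho\to1$, so that $s^2\simeq\Delta/4E_F$.

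**Sonic limit.** For $\gamma\to0$ we have $g\to\infty$ and $\kappa\to0$. Then $W\ge-g/\kappa^2$ everywhere, and $W=-(g/\kappa^2)[1+O(u^2/\kappa^2)]$ near $u=0$. A trial function of width $\kappa g^{-1/4}$ gives $s^2=(g/\kappa^2)[1+O(g^{-1/2})]$. This completes the derivation of Eq. (9).

**Table I.** Mean-field theory has $\mu=E_F-E_B/2$ and $\Delta^2=2E_FE_B$ [20], so $mc^2=E_F$. Minimizing $\epsilon/k$ gives $\beta^2=E_B/E_F$, $k_*^2=k_F^2(1+\beta^2/2)$ and $\alpha_x\alpha_y=m^{-2}$. The table follows from Eq. (S6) with

$$g^2=\frac{\beta^2(2+\beta^2)}{4(1-\beta^2)},\qquad\kappa^2=\frac{\beta^2(1-\beta^2)}{2+\beta^2}.$$

### Binding and Line Shape

Let $\chi_0$ be the normalized angular ground state, and take $\psi=\chi_0(\phi)f(\tau)$ with $\tau=\ln(R/R_1)$. Then

$$\langle\psi|h|\psi\rangle=\int(f'^2-s^2f^2)\,d\tau.\tag{S8}$$

This is negative for a suitable smooth $f$ supported on an interval longer than $\pi/s$. Its value is independent of $R_1$, while the corrections to Eq. (3) vanish as $R_1\to\infty$. Two quasiparticles in this state, with their phonon clouds, therefore have momentum $2k_*$ and mean energy below $2\epsilon(k_*)$. The variational principle gives Eq. (5). Widely separated values of $R_1$ give infinitely many independent states of this kind.

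For the line shape we assume one attractive channel and use the matching method of Efimov physics [21]. Choose a radius $R_0$ that is large on microscopic scales, and let $|E|R_0^2\to0$. Outside $R_0$, the decaying or outgoing solution is $K_{is}(\sqrt{-E-i0}\,R)$. Near $R_0$ it is a sum of the waves $R^{-is}$ and $R^{is}$. Up to a constant phase, the ratio of the incoming to the outgoing amplitude is

$$\zeta=(-E-i0)^{-is}.$$

Thus $|\zeta|=1$ for $E<0$ and $|\zeta|=e^{-\pi s}$ for $E>0$.

The inner region and the repulsive channels become independent of $E$ in this limit. They reflect the incoming wave with a constant amplitude $w$, and flux conservation requires $|w|\le1$. The lattice creates the fragments inside $R_0$. Summing the repeated reflections makes the density response $G$ an affine function of $\zeta/(1-w\zeta)$. For $w\neq0$ we write it as

$$\frac{G}{\pi}=G_0+iZ\,\frac{1+w\zeta}{1-w\zeta},\qquad S=\frac{{\rm Im}\,G}{\pi}.\tag{S9}$$

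Without decay, $w=B_*^{is}$. The response is then real between its poles at $E<0$, so $G_0$ and $Z$ are real. The poles $w\zeta=1$ give Eq. (6), and the imaginary part gives Eq. (7).

With decay, $|w|<1$ and $B_*$ becomes complex. For strong decay the levels overlap. In all cases with $|w|<1$, $G$ is a convergent power series in $\zeta$ on both sides of the threshold. Only the constant term survives an average over one period of $\ln|E|$, so the two averages agree.

### Critical Velocity in the BCS Limit

At weak coupling, states with energy of order $\Delta$ consist of quasiparticles and phonons. Phonons raise $H-vP_x$ because $c\gg v_{\rm pb}$. Four quasiparticles with $Q\le3k_*$ have a Landau ratio of at least $\frac43v_{\rm pb}$ to leading order. We therefore need the lowest two-quasiparticle state near $Q=2k_0$, where $k_0\simeq k_F$ is the position of the gap minimum.

**Scaling.** Near $k_0$ we have $\epsilon\simeq\Delta+v_F^2(k-k_0)^2/2\Delta$. Let $\delta=\Delta/E_F$ and define $d$, $r$ and $t$ by

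$$Q=2k_0\left(1+\tfrac12\delta^2d\right),\qquad p_x=\frac{\Delta\delta}{v_F}\,r,\qquad p_y=\frac{2\Delta}{v_F}\,t.$$

The free pair energy is $2\Delta+\Delta\delta^2[r^2+(d+t^2)^2]$. The relevant momentum transfers are thus almost transverse, and the energy transfers are much smaller than $\Delta$.

**Interaction.** A quasiparticle at the gap minimum couples to a change of the gap with unit strength. Exchange of static amplitude fluctuations gives $V=-1/K(q)$, where $K$ is the amplitude stiffness. With $E_\omega=\sqrt{\omega^2+\Delta^2}$ and $t=v_Fq/2\Delta$, the linearized BCS gap equation gives

$$K=\frac{m}{2\pi}\int\frac{d\omega}{E_\omega}\left\langle1-\frac{\omega^2}{E_\omega^2+\Delta^2t^2\cos^2\theta}\right\rangle_\theta=\frac m\pi\int_0^1du\left\langle\frac{1+t^2\cos^2\theta}{1+(1-u^2)t^2\cos^2\theta}\right\rangle_\theta,$$

where $u=\omega/E_\omega$. Using $\langle(1+a\cos^2\theta)^{-1}\rangle_\theta=(1+a)^{-1/2}$, we find

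$$V=-\frac{\pi}{mF(t)},\qquad F(t)=\frac{\arctan t}{t}+\frac12\ln(1+t^2)\ge1.\tag{S10}$$

The other parts of the irreducible interaction are smaller. The contact interaction, including the annihilation channel of the RPA, and the Fermi-liquid corrections are of relative order $1/\eta$. Phase exchange carries the factor $q_x^2/q^2$ of Eq. (S2), which vanishes in this scaling outside an angular sector of width $O(\delta)$. Retardation and additional low-energy loops are suppressed by powers of $\delta\propto e^{-\eta}$.

**Eigenvalue problem.** The integration measure is $d^2p=m\Delta\delta^2\,dr\,dt$. Write the pair energy as $2\Delta+\Delta\delta^2(d-\frac14-b)$, so that its ratio to $Q$ is

$$\frac{\Delta}{k_0}\left[1-\delta^2\left(\frac18+\frac b2\right)\right].$$

For free quasiparticles the largest value of $b$ is zero, attained at $d=\frac12$, and this reproduces $v_{\rm pb}$. Integrating the Schrödinger equation over $r$ gives

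$$\Phi(t)=\frac14\int_{-\infty}^{\infty}\frac{\Phi(t')\,dt'}{F(t-t')\,\Omega(t')},\qquad\Omega^2=t^4+2dt^2+\left(d-\tfrac12\right)^2+b.\tag{S11}$$

Equation (8) follows with $\mathcal C=b_{\max}/2$, where $b_{\max}$ is the largest $b$ for which Eq. (S11) has a solution at some $d$.

**Lower bound.** On the line $b=d-\frac14$ we have $\Omega=t^2+d$. Equation (S11) then states that $f=\Phi/\Omega$ is an eigenfunction, with eigenvalue $-d$, of

$$(Lf)(t)=t^2f(t)-\frac14\int\frac{f(t')\,dt'}{F(t-t')}.$$

Let $P_\sigma=\sigma/[\pi(\sigma^2+t^2)]$. The trial function $f=(t^2+\frac14)^{-1}$ shows that the ground state of $L$ has

$$d\ge\frac\pi4\int\frac{P_1}{F}\,dt-\frac14.$$

Now $F={\rm Re}[(1+i/t)\ln(1-it)]$, and the function in brackets is analytic in the upper half plane. Poisson's formula therefore gives $\int P_\sigma F\,dt=(1+1/\sigma)\ln(1+\sigma)$.

Split $P_1$ into the positive weight $9P_1/(9+t^2)=(9P_1-3P_3)/8$ and the nonnegative remainder. Their masses are $\frac34$ and $\frac14$, and their integrals against $F$ are $\frac54\ln2$ and $\frac34\ln2$. The Cauchy–Schwarz inequality, applied to each weight, gives

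$$\int\frac{P_1}{F}\,dt\ge\frac{1}{\ln2}\left(\frac9{20}+\frac1{12}\right)=\frac{8}{15\ln2}.$$

It follows that

$$\mathcal C\ge\frac{\pi}{15\ln2}-\frac14>0.052.\tag{S12}$$

**Upper bound.** Since $F\ge1$, taking the supremum of $|\Phi|$ in Eq. (S11) shows that a solution requires $\int dt/\Omega\ge4$. Let $J=[(d-\frac12)^2+b]^{1/2}$. The substitution $u=(t-J/t)/2$ and the Cauchy–Schwarz inequality give

$$\int_{-\infty}^\infty\frac{dt}{\Omega}=\int_{-\infty}^\infty\frac{du}{\sqrt{(u^2+J)\,[u^2+(J+d)/2]}}\le\pi\left[\frac{J(J+d)}2\right]^{-1/4}.$$

For $b>0$, put $Y=J+d-\frac12>0$, so that $2J=Y+b/Y$. The necessary condition becomes

$$Y^2+\frac Y2+\frac{b}{2Y}+b\le\frac{\pi^4}{64}<1.523.\tag{S13}$$

The left side increases with $b$ and is convex in $Y$. At $b=0.52$, its derivative changes sign between $Y=0.435$ and $Y=0.44$, and its minimum exceeds $1.524$. Hence $\mathcal C<0.26$.

Equations (S12) and (S13) also confine the optimal $d$ to a bounded interval, so the scaling is self-consistent. If only the $O(1/\eta)$ interaction of the RPA is kept, the right side of Eq. (S13) is multiplied by $O(\eta^{-4})$. That approximation therefore gives $\mathcal C=0$.
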